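# Integration by parts for nonsymmetric fractional-order operators on $C^1$ and Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a strongly elliptic pseudodifferential operator of any order $2a>0$, with a complex, $x$-dependent symbol. We prove the integration-by-parts formula for solutions $u,v$ of the homogeneous Dirichlet problems for $P$ and $P^*$ on every bounded $C^1$ domain, and on Lipschitz domains with small local constant. The boundary exponent $\mu$ may be complex and may vary from point to point. The boundary term contains the trace of the product $u\bar v/d^{2a}$, which is shown to exist almost everywhere.

For stable operators with a smooth positive kernel, symmetric or not, the formula holds on every bounded Lipschitz domain. For general $P$ it does not: in each order there is a counterexample on a convex domain.

## 1. Preface

For solutions of a nonlocal Dirichlet problem, integration by parts against a first derivative produces a local boundary term. Ros-Oton and Serra [RS14] discovered this for $(-\Delta)^a$ on $C^{1,1}$ domains. Grubb [G16] extended it to $x$-dependent operators with even symbol on smooth domains. In these cases the solutions behave like $d^a$, where $d$ is the distance to the boundary.

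Without symmetry, the exponent depends on the normal. Grubb [G21, Th. 4.3] treated homogeneous operators with real kernel on a halfspace. In [G22] she corrected a gap in that proof and included complex symbols of any positive order, still on a halfspace. Dipierro, Ros-Oton, Serra and Valdinoci [DRSV22] proved the formula for generators of stable processes on $C^{1,\alpha}$ domains, and expected it to hold for kernels of variable sign. The case of $x$-dependent operators with variable exponent is left open in [G21].

On Lipschitz domains, the closest work is that of Colombo, Fernández-Real and Ros-Oton [CFR26] on symmetric stable operators. They apply the Pohozaev identity on smooth approximating domains and derive estimates on level sets of $d$. To our knowledge, the identity itself on Lipschitz domains is new even for $(-\Delta)^a$.

The present paper treats all strongly elliptic operators on $C^1$ domains, and stable operators with smooth positive kernel on Lipschitz domains. On such domains, the exponents seen at successive scales need not converge fast enough to define a trace of $u/d^\mu$. However, the exponents of $u$ and $\bar v$ add up to $2a$ at every scale, so we work with their product. The localized left-hand side of the formula is a distribution on the boundary whose averages approximate $u\bar v/d^{2a}$. The main task is to prove that this distribution is a function.

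Several ingredients are borrowed. The halfspace analysis uses the Wiener–Hopf method of [E81, G22], and the compactness argument is of the kind used in [DRSV22]. Flatness is measured by coefficients like those of Dorronsoro [D85]. Absorbing a small Carleson norm is familiar from [DPP07], and the end of Section 7 adapts an argument of Fefferman, Kenig and Pipher [FKP91].

We assume smooth symbols, as in [G21], and data in $\overline H^{1-a}$. Thus we do not cover the rough kernels and merely bounded data of [DRSV22], nor the $C^1$ or nonelliptic symbols of [G22]. We also leave open whether the formula holds on all Lipschitz domains for real kernels of variable sign.

*Outline.* Section 2 states the results. Sections 3 and 4 treat the halfspace and construct comparison functions over Lipschitz graphs. Section 5 reduces the formula to absolute continuity of the boundary distribution, which is proved in Sections 6 and 7. Section 8 discusses separate traces and gives the counterexample.

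## 2. Introduction

Let $n\ge2$ and $m=2a>0$. The norm in $H^s(\mathbb R^n)$ is $\|\cdot\|_s$. The restricted and supported spaces are $\overline H^s(\Omega)$ and $\dot H^s(\overline\Omega)$, and $r^+$ is restriction to $\Omega$. Brackets $\langle\,,\rangle$ denote sesquilinear dualities extending the $L_2$ product. We consider
$$P=\operatorname{OP}(p(x,\xi))+\operatorname{OP}(p_1(x,\xi)).\tag{2.1}$$
Here $p$ is smooth for $\xi\neq0$ and homogeneous of degree $m$ in $\xi$, with $\operatorname{Re}p>0$, and $p_1\in S^{m-\tau}_{1,0}$ for some $\tau>0$. As $\Omega$ will be bounded, the symbol estimates may be assumed uniform in $x$.

For a unit vector $\nu$, set
$$\delta=\frac{\log p(x,\nu)-\log p(x,-\nu)}{2\pi i},\quad \mu=a+\delta,\quad \mu'=a-\delta,\quad s_0=e^{-i\pi\delta}p(x,\nu),$$
$$\mathfrak c(x,\nu)=\Gamma(\mu+1)\Gamma(\mu'+1)s_0,$$
with the principal logarithm. Then $|\operatorname{Re}\delta|<\frac12$, and the exponent belonging to $\bar p$ is $\mu^*=\overline{\mu'}$. Moreover,
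$$p(x,s\nu)=s_0(is)^\mu(-is)^{\mu'}\quad\text{for real }s\ne0.\tag{2.2}$$

We call $P=\operatorname{OP}(p(\xi))$ *stable with positive kernel* if $0<a<1$ and $-P$ generates a stable process whose Lévy density is smooth and strictly positive outside $0$. Examples are $(-\Delta)^a$ and $(-\Delta)^{1/2}+b\cdot\nabla$. For these operators $\mu$ is real, and by [DRSV22, Th. 1.2],
$$m-1<\mu<m.\tag{2.3}$$

A bounded domain is *$\eta$-Lipschitz* if near each boundary point, after a rigid motion, it has the form $x_n>\varphi(x')$ with $|\nabla\varphi|\le\eta$. A $C^1$ domain is $\eta$-Lipschitz for every $\eta>0$. Let $\nu$ be the interior normal and $\sigma$ the surface measure. A function $w$ has the *trace* $\gamma_0w(z)$ at $z\in\partial\Omega$ if
$$r^{-n}\int_{\Omega\cap B_r(z)}|w-\gamma_0w(z)|\,dx\to0\quad\text{as }r\to0.$$

**Theorem 2.1.** *Let $P$ be as in (2.1) and let $\Omega$ be a bounded Lipschitz domain. Assume one of the following:*

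(A) *$\Omega$ is $\eta_0$-Lipschitz, where $\eta_0>0$ depends only on $n$ and on $p$ over a ball containing $\overline\Omega$. In particular, $\Omega$ may be any $C^1$ domain.*

(B) *$P$ is stable with positive kernel.*

*Let $u,v\in\dot H^a(\overline\Omega)$ be such that $f=r^+Pu$ and $g=r^+P^*v$ belong to $\overline H^{1-a}(\Omega)$. Then $u\bar v/d^{2a}$ has a trace almost everywhere, the trace is in $L_1(\partial\Omega)$, and for $j=1,\dots,n$,*
$$\langle f,\partial_jv\rangle+\langle\partial_ju,g\rangle+\langle[\partial_j,P]u,v\rangle=\int_{\partial\Omega}\mathfrak c(x,\nu)\,\nu_j\,\gamma_0\Big(\frac{u\bar v}{d^{2a}}\Big)\,d\sigma.\tag{2.4}$$

The space $\overline H^{1-a}(\Omega)$ is the dual of $\dot H^{a-1}(\overline\Omega)$, where $\partial_ju$ and $\partial_jv$ lie. The functions in [G21, Th. 4.3] satisfy the hypotheses, by [G22, Th. 2.4]. That formula is therefore recovered by taking an $\Omega$ that agrees with the halfspace near their supports.

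**Theorem 2.2.** *Suppose in addition that $\partial\Omega$ is $C^1$ with Dini continuous normal. Then at almost every $z\in\partial\Omega$, the functions $u/d^{\mu(z)}$ and $\bar v/d^{\mu'(z)}$ have traces, whose product is the trace in (2.4).*

**Theorem 2.3.** *For all $a,\eta>0$ there exist a strongly elliptic homogeneous $P$ of order $2a$ on $\mathbb R^2$, a convex $\eta$-Lipschitz domain, and $u,v$ as in Theorem 2.1, such that $\gamma_0(u\bar v/d^{2a})$ is not integrable.*

So $\eta_0$ must depend on $P$, and (B) cannot be extended to all strongly elliptic operators.

We shall prove a localized formula. For $\chi\in C_0^\infty(\mathbb R^n)$, let
$$\Theta_j(\chi)=\langle f,\partial_j(\bar\chi v)\rangle+\langle\partial_j(\chi u),g\rangle+\langle(\chi\partial_jP-P\partial_j\chi)u,v\rangle.\tag{2.5}$$
The last term contains a composition of operators, of order $m$, so $\Theta_j$ is a distribution. It clearly vanishes outside $\overline\Omega$. It also vanishes in $\Omega$, where $u,v\in H^{a+1}_{\rm loc}$ and the terms cancel. We shall show that
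$$\Theta_j=\mathfrak c\,\nu_j\,\gamma_0(u\bar v/d^{2a})\,\sigma.\tag{2.6}$$
Taking $\chi=1$ near $\overline\Omega$ gives (2.4). For $P=\operatorname{OP}(p(\xi))$, taking $\chi=x_j$ and summing gives the Pohozaev identity
$$\langle f,x\cdot\nabla v\rangle+\langle x\cdot\nabla u,g\rangle=(2a-n)\langle f,v\rangle+\int_{\partial\Omega}\mathfrak c\,(x\cdot\nu)\,\gamma_0(u\bar v/d^{2a})\,d\sigma .$$

An operator with smooth kernel contributes zero to (2.5). We may thus assume that $p_1=0$ for $|\xi|\le1$, and also that $\tau\le\min\{a,\frac12\}$. We use the standard pseudodifferential calculus freely, including the kernel bound $O(|x-y|^{-n-s})$ for symbols satisfying $|\partial_\xi^\alpha q|\le C_\alpha|\xi|^{s-|\alpha|}$, $s>-n$.

## 3. Regularity in a model case

Let $\mathcal P$ consist of the symbols $p(z,\cdot)$ and $\bar p(z,\cdot)$, for $z$ in a closed ball containing $\overline\Omega$, and their orthogonal transforms. This family is compact in $C^\infty(S^{n-1})$, so $\delta_0=\max|\operatorname{Re}\delta|<\frac12$. Up to and including Lemma 5.1, $P$ has an $x$-independent symbol in $\mathcal P$. Fix $\kappa$ with
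$$a+\delta_0<\kappa<a+1-\delta_0.\tag{3.1}$$
Let $L\geq1$, and let $D=\{x_n>\varphi(x')\}$, where $\varphi(0)=0$ and $|\nabla\varphi|\le L$. Constants depend on $n,\mathcal P,\kappa,L$ and on indicated subscripts. A constant $C_\chi$ is uniform for $\chi$ in a bounded set of test functions.

Define
$$\|w\|_*=\|w\|_{\overline H^a(B_2)}+\int|w|\langle x\rangle^{-n-\kappa}dx.$$
Since $\kappa<m+1$, finiteness of this norm suffices to define $\nabla Pw$ by duality, and hence $Pw$ modulo constants. We measure $Pw$ by
$$[w]_R=\sup\Big\{|\langle w,P^*\phi\rangle| : \phi\in C_0^\infty(D\cap B_R),\ \textstyle\int\phi=0,\ \|\phi\|_a\le1\Big\}.$$
Hardy's inequality for fractional integrals [HLP52, Th. 329], applied on vertical lines, gives
$$\|(x_n-\varphi(x'))^{-a}w\|_{L_2(D)}\le C\|w\|_a\quad\text{for }w\in\dot H^a(\overline D).\tag{3.2}$$

**Lemma 3.1.** *For real $\zeta\in C_0^\infty(B_R)$ and $w\in\dot H^a(\overline D)$,*
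$$\|\zeta w\|_a\le C_{\zeta,R}(\|w\|_{a-1}+[w]_R).\tag{3.3}$$
*Consequently, if $w$ is of class $H^a$ on $B_4$ and vanishes on $B_4\setminus D$, then*
$$\|w\|_*\le C\Big(\|w\|_{\overline H^{a-1}(B_4)}+\int|w|\langle x\rangle^{-n-\kappa}dx+[w]_3\Big).\tag{3.4}$$

*Proof.* Fix $\omega\in C_0^\infty(B_R\cap\{x_n>L|x'|\})$ with integral 1. Subtracting $(\int\phi)\omega$ from $\phi$, we find
$$|\langle Pw,\phi\rangle|\le C([w]_R+\|w\|_{a-1})\|\phi\|_a$$
for all $\phi\in C_0^\infty(D\cap B_R)$. By upward translation and mollification, this extends to $\phi=\zeta^2w$. Now (3.3) follows from
$$c\|\zeta w\|_a^2\le\operatorname{Re}\langle P\zeta w,\zeta w\rangle=\operatorname{Re}\langle Pw,\zeta^2w\rangle+\operatorname{Re}\langle[P,\zeta]w,\zeta w\rangle,$$
since $[P,\zeta]$ maps $H^{a-1}$ into $H^{-a}$.

For (3.4), apply (3.3) to $\zeta_1w$, where $\zeta_1\in C_0^\infty(B_4)$ equals 1 on $B_{7/2}$. The integral bounds $[(1-\zeta_1)w]_3$. ∎

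Write $I^z(t)=t_+^z/\Gamma(z+1)$, continued analytically in $z$. Its Fourier transform is $(i\xi+0)^{-z-1}$, and $I^z*I^{z'}=I^{z+z'+1}$.

**Lemma 3.2.** *Let $\kappa<\kappa'<a+1-\delta_0$. Let $w\in\dot H^a(\overline{\mathbb R}{}^n_+)$ have compact support, with $Pw=h$ in $B_1\cap\mathbb R^n_+$ and $h\in C^\infty(\overline B_1)$. Then there is a number $c$ such that*
$$|c|\le C,\qquad\|(w-c\,(x_n)_+^\mu)(\varrho\,\cdot)\|_{\overline H^a(B_4)}\le C\varrho^{\kappa'}\quad\text{for }0<\varrho\le\tfrac18 .$$
*Here $C$ depends also on $\kappa'$ and on bounds for $\|w\|_a$ and finitely many derivatives of $h$.*

*Proof.* Let $\mathcal H^s=\bigcap_NH^N(\mathbb R^{n-1};H^s(\mathbb R))$. Applying (3.3) to tangential difference quotients gives $\zeta\partial_jw\in H^a$ for $j<n$ and $\zeta\in C_0^\infty(B_1)$. By pseudolocality, $\zeta\partial_jw$ solves an equation of the same kind where $\zeta=1$. Iteration gives $\zeta w\in\mathcal H^a$ for all such $\zeta$.

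Suppose that $\zeta w\in\mathcal H^s$ for all such $\zeta$, where $|s-\operatorname{Re}\mu|<\frac12$. Put $P^0=s_0(1-\partial_n)^{\mu'}(1+\partial_n)^\mu$. By (2.2), the symbol of $P-P^0$ is $O(\langle\xi'\rangle^{m+1}\langle\xi_n\rangle^{m-1})$. Since $[P,\zeta]$ has order $m-1$, it follows that $P^0(\zeta w)$ agrees for $x_n>0$ with an element of $\mathcal H^{s+1-m}$.

Powers of $1\pm\partial_n$ preserve support in $\pm x_n\ge0$. Hence $y=(1+\partial_n)^\mu\zeta w$ is supported in $x_n\geq0$, and agrees for $x_n>0$ with some $Y\in\mathcal H^{s+1-\operatorname{Re}\mu}$. As $y\in\mathcal H^{s-\operatorname{Re}\mu}$ and $s-\operatorname{Re}\mu>-\frac12$, we have $y=1_{x_n>0}Y$.

The exponent $s+1-\operatorname{Re}\mu$ lies in $]\frac12,\frac32[$. So $Y$ has a smooth trace $c(x')$, and $1_{x_n>0}(Y-c(x')e^{-x_n})\in\mathcal H^{s+1-\operatorname{Re}\mu}$. Therefore
$$\zeta w=c(x')e^{-x_n}I^\mu(x_n)+R,\qquad R\in\mathcal H^{s+1},\quad\operatorname{supp}R\subset\{x_n\ge0\}.\tag{3.5}$$
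Taking $s=a$ shows that $\zeta w\in\mathcal H^s$ for all $s<\operatorname{Re}\mu+\frac12$. We may thus use (3.5) with $s=\kappa'-\frac12$ and $\zeta=1$ on $B_{1/2}$.

After dilation by $\varrho$, the first term in (3.5) differs from the dilate of $c(0)I^\mu$ by $O(\varrho^{\operatorname{Re}\mu+1})$ in $\overline H^a(B_4)$. For the second, write $R=I^s*R_1$ in the variable $x_n$, with $R_1\in\mathcal H^0$ supported in $x_n\ge0$. Scaling gives the bound $C\varrho^{s+1/2}=C\varrho^{\kappa'}$. ∎

## 4. The halfspace formula and comparison functions

Fix $j$, let $Q=\partial_jP$, and for $\chi\in C_0^\infty(B_1)$ set
$$\mathcal C_\chi(w,w')=\langle(\chi Q-Q\chi)w,w'\rangle .$$
Split $w$ and $w'$ with a cutoff in $C_0^\infty(B_2)$ equal to 1 on $B_{3/2}$. The commutator has order $m$. Its kernel is $O(|x-y|^{-n-m-1})$, and vanishes when both points are outside $B_1$. Thus
$$|\mathcal C_\chi(w,w')|\le C_\chi\|w\|_*\|w'\|_*.\tag{4.1}$$

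The next lemma is a local version of the halfspace formula of [G21, G22, DRSV22].

**Lemma 4.1.** *Let $t=x\cdot\nu-t_0$, and let $\mu,\mu^*$ correspond to $\nu$. Then $Qt_+^\mu=0$ for $t>0$, and*
$$\mathcal C_\chi(t_+^\mu,t_+^{\mu^*})=\mathfrak c(\nu)\nu_j\int_{t=0}\chi\,d\sigma.$$

*Proof.* On functions of $t$, the operator $Q$ has the symbol $i\xi\nu_jp(\xi\nu)$. By (2.2),
$$QI^\mu(t)=\nu_js_0I^{-\mu'-1}(-t).$$
Indeed, both Fourier transforms equal $\nu_js_0(-i\xi)^{\mu'}$ for $\xi\ne0$, and both are homogeneous of degree $\mu'$, with $\operatorname{Re}\mu'>-1$. Likewise, $Q^*I^{\mu^*}$ is supported in $t\le0$.

Let $X(t)$ be the integral of $\chi$ over the plane with coordinate $t$. For $s>0$, the functions $I^\mu(t-s)$ and $I^{\mu^*}(t)$ have disjoint singular supports, so the two terms of $\mathcal C_\chi$ can be evaluated separately. The second vanishes, and
$$\mathcal C_\chi(I^\mu(t-s),I^{\mu^*}(t))=\nu_js_0\big(I^{-\mu'-1}*(XI^{\mu'})\big)(s)=\nu_js_0X(0)+O(s).$$
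The last step follows by writing $X=X(0)+tX_1$ and scaling. Let $s\to0$ and use (4.1). ∎

We now replace the plane by the graph of $\varphi$. Fix $\vartheta\in C_0^\infty(\mathbb R^{n-1})$, nonnegative and with integral 1, supported in $|y'|\le\epsilon_0$, where $\epsilon_0\le1/(10L)$ is small. Put
$$A=A(\varphi)=\int\vartheta\,\nabla\varphi\,dy',\qquad\mathbf n(A)=(-A,1),\qquad\nu_A=\mathbf n(A)/|\mathbf n(A)|.$$
With $\varepsilon=\frac12-\delta_0$, define
$$\beta=\beta(\varphi)=\int_{\mathbb R^{n-1}}\frac{\min\{|h|^\varepsilon,|h|^{-\varepsilon}\}}{|h|^n}\,\|\varphi(\cdot+h)-\varphi-A\cdot h\|_{L_2(|x'|<3)}\,dh.\tag{4.2}$$
Then $\beta\le C\|\nabla\varphi\|_\infty$.

Let $\ell$ be the affine function with gradient $A$ for which $\psi=\varphi-\ell$ has mean zero on the unit ball. Averaging $|\psi(y')-\psi(x')|$ over $|x'|<1$ gives
$$\int|\psi(y')|\langle y'\rangle^{-n-\varepsilon}dy'\le C\beta.\tag{4.3}$$

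Let $k_\mu(x)=x_n^{\mu+1-n}\vartheta(x'/x_n)$ for $x_n>0$, extended by zero, and set
$$W_{\varphi,\mu}(x)=\int k_\mu(x'-y',x_n-\varphi(y'))\,dy'.$$
This function is supported in $\overline D$. The substitution $w=(x'-y')/(x_n-\varphi(y'))$ shows that
$$W_{\varphi,\mu}(x)=(x_n-\varphi(x'))^\mu(1+O(L\epsilon_0))\quad\text{in }D.\tag{4.4}$$
For an affine function with gradient $A$, it equals $\omega(\mu,A)t_+^\mu$, where $t$ is the signed distance. The factor $\omega$ is smooth, and bounded away from zero for small $\epsilon_0$. We define
$$U_\varphi=W_{\varphi,\mu}/\omega(\mu,A),\qquad\mu=\mu(\nu_A),$$
and define $V_\varphi$ in the same way with $\mu^*$.

**Lemma 4.2.** *With $\varphi^\lambda=\varphi(\lambda\,\cdot)/\lambda$, $0<\lambda<1$, the following hold.*

$1^\circ$ *$C^{-1}\le\|U_\varphi\|_*\le C$. In this norm, $U_\varphi$ depends continuously on $p$ and on $\varphi$, under locally uniform convergence of $\varphi$.*

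$2^\circ$ *$\|U_\varphi(\lambda\,\cdot)-\lambda^\mu U_{\varphi^\lambda}\|_*\le C_\lambda\beta$.*

$3^\circ$ *$[U_\varphi]_1\le C\beta$.*

$4^\circ$ *$\big|\mathcal C_\chi(U_\varphi,V_\varphi)-\mathfrak c(\nu_A)\mathbf n_j(A)\int\chi(x',\varphi(x'))\,dx'\big|\le C_\chi\beta$.*

*Proof.* $1^\circ$. The measure $dy'$ on the graph is locally in $H^s$ for every $s<-\frac12$. Convolution with $k_\mu$ is locally a pseudodifferential operator of order $-\operatorname{Re}\mu-1$, and only a bounded part of the graph contributes on a given ball. So $W_{\varphi,\mu}$ is uniformly bounded in $H^s_{\rm loc}$ for some $s>a$. The assertions follow from this, (4.4), and the compactness of Sobolev embeddings.

$2^\circ$. We have $W_{\varphi,\mu}(\lambda\,\cdot)=\lambda^\mu W_{\varphi^\lambda,\mu}$. An integration by parts and (4.3) give $|A(\varphi^\lambda)-A(\varphi)|\le C_\lambda\beta$. Finally, $\mu\mapsto W_{\varphi,\mu}$ is holomorphic and locally bounded in $\|\cdot\|_*$ for $a-\frac12<\operatorname{Re}\mu<\kappa$. It is therefore locally Lipschitz, uniformly in $\varphi$.

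$3^\circ$. Write $W=W_{\varphi,\mu}$ and $x=(x',\varphi(x')+t)$, $t>0$. The distribution $Qk_\mu$ is homogeneous of degree $\mu-n-m$ and smooth outside 0. By Lemma 4.1, its integral over the plane through $(x',\varphi(x'))$ with slope $A$ vanishes at $x$. Subtracting this integral and using the mean value theorem gives
$$|\nabla PW(x)|\le C\int(t+|h|)^{\operatorname{Re}\mu-n-m-1}|\psi(x'+h)-\psi(x')|\,dh.$$
The $L_2(0,L+1)$-norm of $t^{a+1}(t+|h|)^{\operatorname{Re}\mu-n-m-1}$ is $O(|h|^{\operatorname{Re}\delta+1/2-n})$ for $|h|\le1$, and $O(|h|^{\operatorname{Re}\mu-m-1-n})$ for $|h|\geq1$.

Let $Z=\{|x'|<1,\ 0<t<L+1\}$. Hardy's inequality in $t$, Poincaré's inequality on the upper half of $Z$, and Minkowski's inequality yield
$$\inf_c\|t^a(PW-c)\|_{L_2(Z)}\le C\|t^{a+1}\nabla PW\|_{L_2(Z)}\le C\beta.$$
Now apply (3.2) to the test function in the definition of $[W]_1$.

$4^\circ$. Let $\mathcal K,\mathcal K_1$ be the convolutions with $k_\mu,k_{\mu^*}$, and let $\mathcal B(X,Y)$ be the kernel of $\mathcal K_1^*(\chi Q-Q\chi)\mathcal K$. Locally, this is a pseudodifferential operator of order $-2$, and so is its commutator with $\partial_n$. Hence, on bounded sets,
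$$|\mathcal B|+|(\partial_{X_n}+\partial_{Y_n})\mathcal B|\le C|X-Y|^{3/2-n},\qquad|\partial_{Y_n}\mathcal B|\le C|X-Y|^{1-n}.\tag{4.5}$$

Let $\varphi_s=\ell+s\psi$, $0\le s\le1$, and take $X=(x',\varphi_s(x'))$, $Y=(y',\varphi_s(y'))$. The support of $k_\mu(\cdot-Y)$ misses $\overline B_1$ when $|y'|\ge2$. So $\mathcal B=0$ if $|x'|,|y'|\ge2$. If $|x'|<2$ and $|y'|\ge3$, then $\mathcal B=\langle\chi\,Qk_\mu(\cdot-Y),k_{\mu^*}(\cdot-X)\rangle$, whence
$$|\mathcal B|+|\nabla_X\mathcal B|\le C|y'|^{\operatorname{Re}\mu-n-m},\qquad|\nabla_Y\mathcal B|\le C|y'|^{\operatorname{Re}\mu-n-m-1}.\tag{4.6}$$
The symmetric statement holds with $\mu^*$. These bounds make $\mathcal B$ integrable over pairs of points on the graph, uniformly under mollification of the graph measure. Thus
$$\mathcal C_\chi(W_{\varphi_s,\mu},W_{\varphi_s,\mu^*})=\iint\mathcal B(X,Y)\,dx'dy'.$$
The $s$-derivative of the integrand is
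$$\psi(x')\partial_{X_n}\mathcal B+\psi(y')\partial_{Y_n}\mathcal B=\psi(x')(\partial_{X_n}+\partial_{Y_n})\mathcal B+(\psi(y')-\psi(x'))\partial_{Y_n}\mathcal B.$$
For $|x'|,|y'|<3$, use the second expression and (4.5). Elsewhere use the first expression and (4.6). By (4.2) and (4.3), the integral of the absolute value is at most $C_\chi\beta$.

At $s=0$ we apply Lemma 4.1. Replacing $\ell$ by $\varphi$ in the integral of $\chi$ costs another $C_\chi\beta$. ∎

## 5. Passage to small scales

**Lemma 5.1.** *There is a constant $C_1$ such that, for each $\lambda\in\,]0,\frac18]$, the following holds with a suitable $C_\lambda$. If $\|w\|_*<\infty$ and $w=0$ on $B_2\setminus D$, then for some $c$ with $|c|\le C_1\|w\|_*$,*
$$\|(w-cU_\varphi)(\lambda\,\cdot)\|_*\le C_1\lambda^\kappa\|w\|_*+C_\lambda(\beta\|w\|_*+[w]_1).$$

*Proof.* Fix $\lambda$ and suppose that no $C_\lambda$ works. Since dilation is bounded in $\|\cdot\|_*$, we obtain $p_i,\varphi_i,w_i$ with $\|w_i\|_*=1$ and $\beta(\varphi_i)+[w_i]_1\to0$, for which the left-hand side exceeds $C_1\lambda^\kappa$ whenever $|c|\le C_1$.

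Pass to a subsequence with $p_i\to p$. By (4.3), we may assume that $\varphi_i$ converges locally uniformly to a linear function. Then $U_{\varphi_i}\to t_+^\mu$ for the limiting halfspace.

Let $\zeta\in C_0^\infty(B_2)$ equal 1 on $B_{3/2}$. We may assume that $\zeta w_i\to w$ weakly in $H^a$, and strongly in lower norms. The functions $\nabla P_i((1-\zeta)w_i)$ are bounded in $C^\infty(\overline B_1)$. Hence $w$ satisfies the hypotheses of Lemma 3.2 in rotated coordinates, with bounds independent of $\lambda$ and of the sequence. (The additive constant in $Pw$ is bounded by testing with a fixed function.)

Let $c$ be given by that lemma, and put $y=w-ct_+^\mu$ and $y_i=w_i-cU_{\varphi_i}$. Then $\|y_i\|_*\le C$ and $[y_i]_1\to0$, and $y_i\to y$ in $L_1(B_1)$ and in $\overline H^{a-1}(B_1)$. Summing the estimate of Lemma 3.2 over dyadic annuli gives $\int_{B_{1/2}}|y||x|^{-n-\kappa}dx\le C$. Therefore
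$$\limsup_i\int|y_i(\lambda x)|\langle x\rangle^{-n-\kappa}dx=\lambda^\kappa\limsup_i\int|y_i|(\lambda^2+|x|^2)^{-(n+\kappa)/2}dx\le C\lambda^\kappa.$$
Now (3.4) and Lemma 3.2 give $\limsup\|y_i(\lambda\,\cdot)\|_*\le C\lambda^\kappa$. This is a contradiction if $C_1$ was chosen large enough. ∎

We return to the operator (2.1), and take $\kappa<a+\frac12$. For $z\in\partial\Omega$, let $P^{z,r}$ have the symbol $r^m(p+p_1)(z+rx,\xi/r)$, and let $R=P^{z,r}-\operatorname{OP}(p(z,\xi))$.

**Lemma 5.2.** *Let $r$ be sufficiently small, and let $w,w'\in H^a$ be supported in $(\overline\Omega-z)/r$. For $\chi,\phi\in C_0^\infty(B_1)$ with $\int\phi=0$,*
$$|\langle Rw,\phi\rangle|+|\langle R^*w,\phi\rangle|\le r^{\tau/2}\|w\|_*\|\phi\|_a,$$
$$|\langle(\chi\partial_jR-R\partial_j\chi)w,w'\rangle|\le C_\chi r^{\tau/2}\|w\|_*\|w'\|_*.$$

*Proof.* Constants in this proof may depend on $P$ and $\Omega$. The symbol $q$ of $R$ satisfies
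$$|\partial_x^\alpha\partial_\xi^\gamma q|\le C\big(r\langle x\rangle|\xi|^{m-|\gamma|}+r^\tau|\xi|^{m-\tau-|\gamma|}\big).$$
For $\alpha\ne0$, the factor $\langle x\rangle$ can be omitted and the second term has an extra factor $r$. After localization to $B_2$, the operators in the lemma therefore have norm $O(r^\tau)$ from $H^a$ to $H^{-a}$.

Suppose that one of $x,y$ is in $B_1$ and the other in $B_{C/r}\setminus B_{3/2}$. Since $r|x-y|\le C(r|x-y|)^\tau$, the kernel satisfies
$$|\nabla_{x,y}R(x,y)|\le Cr^\tau|x-y|^{-n-m-1+\tau}\le Cr^\tau|x-y|^{-n-\kappa}.$$
Only this gradient enters the remaining terms, because $\int\phi=0$ and the last operator has the kernel $(\chi(x)\partial_{x_j}+\chi(y)\partial_{y_j})R(x,y)$. For small $r$, the constants are absorbed by $r^{\tau/2}$. ∎

Choose coordinates in which $\Omega$ agrees with $D$ near 0, and extend $f,g$ to $H^{1-a}(\mathbb R^n)$. Let $z=(z',\varphi(z'))$ range over a small patch around 0. With $r_0$ small and $r_k=r_0\lambda^k$, put
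$$u_k=u(z+r_k\,\cdot),\quad f_k=r_k^mf(z+r_k\,\cdot),\quad\varphi_k=\frac{\varphi(z'+r_k\,\cdot)-\varphi(z')}{r_k},\quad b_k=\beta(\varphi_k)+r_k^{\tau/2}.$$
Let $A_k,\mu_k,\mathfrak c_k,U_k,V_k$ be the objects of Section 4 for $\varphi_k$ and $p(z,\cdot)$. All are functions of $z'$.

The size of the data is $\mathfrak f_k=\|\nabla f_k\|_{\overline H^{-a}(B_2)}$. By scaling, $\|\nabla f_k\|_{-a}\le r_k^{a+1-n/2}\|f\|_{1-a}$. The squares of the local norms on all translates of a ball integrate to at most a constant times the square of the global norm. Hence
$$\|\mathfrak f_k\|_{L_\infty(dz')}\le Cr_k^{a+1-n/2}\|f\|_{1-a},\qquad\|\mathfrak f_k\|_{L_2(dz')}\le Cr_k^{a+1/2}\|f\|_{1-a}.$$
Since $\kappa<a+\frac12$, interpolation gives a $q\in\,]1,2]$, depending only on $n,a,\kappa$, such that
$$F=\sum_kr_k^{-\kappa}\mathfrak f_k\in L_{2q}(dz').\tag{5.1}$$
A test function $\phi\in C_0^\infty(B_1)$ with integral zero is the divergence of a field in $C_0^\infty(B_2)$ with $H^a$-norm at most $C\|\phi\|_a$ (Bogovskiĭ's operator, see [CM10]). Lemma 5.2 therefore gives $[u_k]_1\le C(\mathfrak f_k+b_k\|u_k\|_*)$.

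Let $c_k$ minimize $\|u_k-cU_k\|_*$, and set
$$E_k=\|u_k-c_kU_k\|_*+Kr_k^\kappa F,\qquad M_k=\|u_k\|_*+Kr_k^\kappa F,$$
with a constant $K\geq1$ to be chosen. Then $E_k\le M_k$, $|c_k|\le C\|u_k\|_*$, and $M_k\le C|c_k|+E_k$.

Apply Lemma 5.1 to $u_k-c_kU_k$, and use Lemma 4.2. For some $c'$ with $|c'|\le C\|u_k\|_*$,
$$\|u_{k+1}-c'\lambda^{\mu_k}U_{k+1}\|_*\le C_1\lambda^\kappa\|u_k-c_kU_k\|_*+C_\lambda(\mathfrak f_k+b_kM_k).$$
Taking $K=C_\lambda\lambda^{-\kappa}$, we obtain, with $C_2\geq1$ independent of $\lambda$,
$$E_{k+1}\le C_2\lambda^\kappa E_k+C_\lambda b_kM_k,\qquad M_{k+1}\le(C_2\lambda^{\operatorname{Re}\mu_k}+C_\lambda b_k)M_k.\tag{5.2}$$

Mark the corresponding quantities for $v$ with a star, and define
$$\Gamma_k=r_k^{-m}c_k\overline{c_k^*},\qquad\mathcal M_k=r_k^{-m}M_kM_k^*,\qquad\mathcal E_k=r_k^{-m}(E_kM_k^*+M_kE_k^*).$$
Fix $\lambda$ so small that $C_2^2\lambda^{\kappa-a-\delta_0}\le\frac12$ and $C_2^2\le\frac12\lambda^{-1/2}$. From now on, constants may depend on $\lambda$. Because $\operatorname{Re}\mu_k+\operatorname{Re}\mu_k^*=m$, the variable exponents cancel:
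$$\mathcal E_{k+1}\le\tfrac12\mathcal E_k+Cb_k\mathcal M_k,\qquad\mathcal M_{k+1}\le(\tfrac12\lambda^{-1/2}+Cb_k)\mathcal M_k,\tag{5.3}$$
$$C^{-1}|\Gamma_k|\le\mathcal M_k\le C(|\Gamma_k|+\mathcal E_k).\tag{5.4}$$

Next, rescale (2.5). The two data terms are bounded by $C_\chi\mathcal E_k$, since $\mathfrak f_k\le E_k$ and $\mathfrak f_k^*\le E_k^*$. In the third term, use successively Lemma 5.2, (4.1), and Lemma 4.2 $4^\circ$. For $\chi\in C_0^\infty(B_1)$, this gives
$$\Big|r_k^{1-n}\Theta_j\Big(\chi\big(\tfrac{\cdot-z}{r_k}\big)\Big)-\Gamma_k\mathfrak c_k\mathbf n_j(A_k)\int\chi(x',\varphi_k(x'))\,dx'\Big|\le C_\chi(\mathcal E_k+b_k\mathcal M_k).\tag{5.5}$$

Let $\theta$ be the projection of $\Theta_n$ to the $z'$-variable. That is, $\theta(\phi)=\Theta_n(\phi(x')\chi_0(x_n))$, where the cutoff $\chi_0$ equals 1 near the relevant part of the graph. As $\Theta_n$ is supported on the graph, the choice of cutoff is immaterial. Write $\phi_r=r^{1-n}\phi(\cdot/r)$. For $\phi\in C_0^\infty(|y'|<1/(4L))$, (5.5) implies
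$$\Big|\phi_{r_k}*\theta-\mathfrak c_k\Gamma_k\int\phi\Big|\le C_\phi(\mathcal E_k+b_k\mathcal M_k).\tag{5.6}$$

We choose a mollifier adapted to the scales. Let $\rho$ be smooth and even, with integral 1, positive for $|y'|<1/(10L)$ and zero elsewhere. Put $\Phi=\rho*\rho_\lambda*\rho_{\lambda^2}*\cdots$. Then $\Phi\in C_0^\infty(|y'|<1/(8L))$ and $\Phi(0)>0$, and $\theta_k=\Phi_{r_k}*\theta$ satisfies
$$\theta_k=\Psi_{k,N}*\theta_N,\qquad\Psi_{k,N}=\rho_{r_k}*\cdots*\rho_{r_{N-1}}\le Cr_k^{1-n}1_{|y'|<r_k}\quad(k<N).\tag{5.7}$$
Since $|\mathfrak c_k|$ is bounded below, (5.4) and (5.6) give
$$\mathcal M_k\le C(|\theta_k|+\mathcal E_k+b_k\mathcal M_k).\tag{5.8}$$

**Proposition 5.3.** *Suppose that, in each patch, every $\Theta_j$ is a measure $h_j(z')\,dz'$ on the graph, with $h_j\in L_1$. Then the conclusions of Theorem 2.1 and (2.6) hold.*

*Proof.* Almost every $z'$ is a point of differentiability of $\varphi$ and a Lebesgue point of all $h_j$, with $F$ and $F^*$ finite. At such a point, $\varphi_k$ converges to a linear function, $b_k\to0$ by dominated convergence, and $\theta_k\to h_n(z')$.

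For large $k$, (5.3) and (5.8) give $\mathcal E_{k+1}\le\frac34\mathcal E_k+Cb_k|\theta_k|$. So $\mathcal E_k\to0$ and $\mathcal M_k$ is bounded. By (5.6), $\Gamma_k$ converges to a limit $\Gamma(z')$. By (5.5), $h_j=\Gamma\,\mathfrak c\,\mathbf n_j(\nabla\varphi)$. Note that $\mathbf n_j\,dz'=\nu_j\,d\sigma$.

It remains to identify $\Gamma$ as the trace. Let $D_k$ be the rescaled domain and $d_k$ its distance function. By (3.2) and the Cauchy–Schwarz inequality,
$$\int_{D_k\cap B_1}\big|r_k^{-m}u_k\bar v_k-\Gamma_kU_k\overline{V_k}\big|\,d_k^{-m}dx\le C\mathcal E_k\to0.$$
The functions $U_k\overline{V_k}/d_k^m$ are uniformly bounded by (4.4), and tend to 1 in the limiting halfspace. This proves the trace property along the radii $r_k$, and hence for all $r\to0$. ∎

## 6. Domains with small Lipschitz constant

The following estimate, of Dorronsoro type, holds for any Lipschitz function.

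**Lemma 6.1.** *For every ball $B'\subset\mathbb R^{n-1}$ of radius $\varrho$,*
$$\sum_{r_k\le\varrho}\int_{B'}\beta(\varphi_k)^2dz'\le C\|\nabla\varphi\|_\infty^2\varrho^{n-1}.$$

*Proof.* Let $\eta=\|\nabla\varphi\|_\infty$. Fix $h$ and $|x'|<3$, and put $G_k(z')=\varphi_k(x'+h)-\varphi_k(x')-A_k\cdot h$. By Minkowski's inequality in (4.2), it suffices to prove
$$\sum_{r_k\le\varrho}\int_{B'}|G_k|^2dz'\le C\eta^2\varrho^{n-1}|h|^2(1+|\log|h||).$$
The bound $|G_k|\le2\eta|h|$ handles the scales $r_k>\varrho/(3+|h|)$.

At the other scales, only the values of $\varphi$ on $2B'$ matter. After subtracting a constant and cutting off, we may assume $\|\nabla\varphi\|_{L_2}^2\le C\eta^2\varrho^{n-1}$. Now $\widehat G_k=\mathfrak m(r_k\xi)|\xi|\hat\varphi$, where
$$\mathfrak m(\xi)=|\xi|^{-1}\big(e^{ix'\cdot\xi}(e^{ih\cdot\xi}-1)-ih\cdot\xi\,\hat\vartheta(-\xi)\big).$$
We have $|\mathfrak m(\xi)|\le C|h|\min\{(1+|h|)|\xi|,\,1,\,(1+|h|^{-1})/|\xi|\}$. Summation over $k$ and Plancherel's theorem finish the proof. ∎

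*Proof of Theorem 2.1 under (A).* Take $L=1$ and $\|\nabla\varphi\|_\infty\le\eta$, with $\eta$ small. Let $\zeta(z')$ be a cutoff in the patch, with $0\le\zeta\le1$ and $\zeta=1$ near 0. Choose $r_0$ so small that $\sum r_k^\tau\le\eta^2$. Then $b_k\le C\eta$, and (5.3) gives $\mathcal M_k\le\lambda^{-k/2}\mathcal M_0$.

By (5.1), $\mathcal M_0$ is bounded by a function in $L_q$. Below, $H$ denotes various functions in $L_q(\mathbb R^{n-1})$ that are independent of $k$ and $N$. The constants $C$ do not depend on $\eta$, $r_0$ or $\zeta$.

In this proof, let $\theta_k=\Phi_{r_k}*(\zeta\theta)$. Apply (5.6) to $\phi$ and to $r_k^{-1}(\zeta(z'-r_k\,\cdot)-\zeta(z'))\phi$. This shows that
$$\Big|\phi_{r_k}*(\zeta\theta)-\zeta\mathfrak c_k\Gamma_k\int\phi\Big|\le C_\phi\zeta(\mathcal E_k+b_k\mathcal M_k)+\lambda^{k/2}H.$$
Use this with $\phi=\Phi$ and $\phi=\nabla\Phi$. For small $\eta$, (5.3) and (5.4) give
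$$\zeta\mathcal M_k\le C(|\theta_k|+\zeta\mathcal E_k)+\lambda^{k/2}H,\tag{6.1}$$
$$\zeta\mathcal E_{k+1}\le\tfrac34\zeta\mathcal E_k+Cb_k|\theta_k|+\lambda^{k/2}H,\qquad r_k|\nabla\theta_k|\le C(\zeta\mathcal E_k+b_k|\theta_k|)+\lambda^{k/2}H.$$
Consequently, with $S_N=(\sum_{k\le N}b_k^2|\theta_k|^2)^{1/2}$,
$$\sup_{k\le N}\zeta\mathcal E_k+\Big(\sum_{k\le N}r_k^2|\nabla\theta_k|^2\Big)^{1/2}\le CS_N+H.\tag{6.2}$$

We estimate $S_N$. Let $\theta^\sharp(x')=\sup\{|\theta_k(y')| : k<N,\ |x'-y'|<r_k\}$. By (5.7), this is dominated by the Hardy–Littlewood maximal function of $\theta_N$, so $\|\theta^\sharp\|_{L_q}\le C\|\theta_N\|_{L_q}$. Lemma 6.1 and Carleson's embedding theorem [S93, Ch. II, §2] give
$$\sum_{k<N}\int b_k^2|\theta_k|^qdz'\le C\eta^2\|\theta^\sharp\|_{L_q}^q.$$
Since $S_{N-1}^2\le(\theta^\sharp)^{2-q}\sum_{k<N}b_k^2|\theta_k|^q$, Hölder's inequality yields
$$\|S_N\|_{L_q}\le C\eta\|\theta_N\|_{L_q}.\tag{6.3}$$
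The term $k=N$ is covered by $b_N\le C\eta$.

On the other hand, (5.7) shows that $\theta_k-\theta_{k-1}$ is obtained from $r_k\nabla\theta_k$ by the multiplier $\mathbf m(r_k\xi)$, where
$$\mathbf m(\xi)=-i\xi|\xi|^{-2}(1-\hat\rho(\xi/\lambda)).$$
As $\rho$ is even, $|\partial^\alpha\mathbf m|\le C_\alpha\min\{|\xi|,|\xi|^{-1}\}|\xi|^{-|\alpha|}$. The $\ell^2$-valued Mikhlin theorem, (6.2) and (6.3) therefore imply
$$\|\theta_N\|_{L_q}\le\|\theta_0\|_{L_q}+C\Big\|\Big(\sum_{k\le N}r_k^2|\nabla\theta_k|^2\Big)^{1/2}\Big\|_{L_q}\le C\eta\|\theta_N\|_{L_q}+\|H\|_{L_q}.$$
Here $\theta_N\in C_0^\infty$, so its norm is finite. We fix $\eta_0$ so small that the first term can be absorbed. Then $\theta_N$ is bounded in $L_q$. By (6.1)–(6.3), there is an $H\in L_q$ with $\sup_k\zeta\mathcal M_k\le H$.

Finally, let $\chi$ be supported near 0, and let $\omega\in C_0^\infty(B_{1/4})$ have integral 1. Then
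$$\Theta_j(\chi)=\lim_k\int\chi(y)\,r_k^{-n}\Theta_j\big(\omega((\cdot-y)/r_k)\big)\,dy.$$
Write $y=(z',\varphi(z')+r_kt)$. Only $|t|\le\frac12$ contributes, and (5.5) gives
$$|\Theta_j(\chi)|\le C\int|\chi(z',\varphi(z'))|\,H(z')\,dz'.$$
Thus $\Theta_j$ has a density in $L_q$, and Proposition 5.3 applies. ∎

## 7. Stable operators on Lipschitz domains

Let $P$ be stable with positive kernel, and let $L$ be arbitrary. The Dirichlet problems are uniquely solvable by the Lax–Milgram lemma. So $\Theta_j=\Theta_j[f,g]$ is a continuous sesquilinear function of the data. Positivity will take the place of smallness.

**Lemma 7.1.** *If $f,g\ge0$, then $u,v\ge0$. Moreover, in each patch the $\Theta_j$ are measures with $|\Theta_j|\le2L\,\Theta_n$.*

*Proof.* Since $0<1-a<1$, the extensions of $f,g$ can be taken nonnegative. Solve
$$Pu^i+i\,1_{\Omega^c}u^i=f\quad\text{in }\mathbb R^n,\qquad i=1,2,\dots$$
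The corresponding forms are uniformly coercive on $H^a$. Because $e^{-tP}$ preserves positivity, real $w\in H^a$ satisfy
$$\langle Pw_+,w_-\rangle=\lim_{t\to0}t^{-1}\langle w_+-e^{-tP}w_+,w_-\rangle\le0.$$
Testing with $u^i_-$ gives $u^i\ge0$, and hence $Pu^i\le f$. Every weak limit of $u^i$ vanishes outside $\Omega$ and solves the Dirichlet problem, so it equals $u$. Thus $u\ge0$ and $f-Pu\ge0$ on $\mathbb R^n$. Similarly, $v\geq0$.

Let $e=(e',1)$ with $|e'|<1/L$, and let $\chi\ge0$ be supported in the patch. For small $h>0$, put $\Delta_hw=(w(\cdot+he)-w)/h$. Both $\chi v$ and $\Delta_h^*(\chi u)$ belong to $\dot H^a(\overline\Omega)$. Therefore
$$0\le h^{-1}\langle f-Pu,\chi\,v(\cdot+he)\rangle=\langle f,\chi\Delta_hv\rangle-\langle\Delta_h^*(\chi u),g\rangle+\langle[P,\chi]u,\Delta_hv\rangle.$$
As $[P,\chi]u\in H^{1-a}$, the right-hand side converges to
$$\langle f,\chi\partial_ev\rangle+\langle\partial_e(\chi u),g\rangle+\langle[P,\chi]u,\partial_ev\rangle=\sum_je_j\Theta_j(\chi).$$
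Varying $e'$ proves the assertion. ∎

**Proposition 7.2.** *For $f=g=1$ on $\Omega$, the measure $\theta$ is absolutely continuous.*

*Proof.* By (2.3), we can choose $\kappa>m$ in (3.1). The restriction $\kappa<a+\frac12$ was used only for the data and for Lemma 5.2. Now $R=0$, and $\mathfrak f_k=\mathfrak f_k^*=0$ if the data are extended as 1 near $\overline\Omega$. Hence (5.2) and (5.4)–(5.8) remain valid, with $M_k=\|u_k\|_*$. Choose $\lambda$ so that $C_2\lambda^{\kappa-m}\le\frac12$. Constants may now depend on $u,v,r_0$.

We first show that $M_k$ is comparable to
$$T_k=\int u_k\langle x\rangle^{-n-m}dx>0,\qquad\text{which satisfies }T_{k+1}\ge\lambda^mT_k.$$
Test $Pu_k\ge0$ with a fixed bump $\omega\geq0$ in $B_1\cap\{x_n>L|x'|\}$. Since $P^*\omega\le-c|x|^{-n-m}$ outside $B_2$, we get $T_k\le C\int_{B_2}u_k\le CM_k$.

Conversely, apply (3.4) to $u_{k+1}$, for which $[u_{k+1}]_3=0$. Use the inequality $\|w\|_{\overline H^{a-1}}\le\epsilon\|w\|_{\overline H^a}+C_\epsilon\|w\|_{L_1}$ on $B_4$. This gives $M_{k+1}\le\frac12\lambda^mM_k+CT_{k+1}$. As $M_0/T_0$ is bounded, so is $M_k/T_k$.

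The same holds for $v$. From the definition of $T_k$, it follows that for each $J$,
$$\mathcal M_l(y')\asymp\mathcal M_k(z')\quad\text{if }|y'-z'|\le r_k\text{ and }k\le l\le k+J.\tag{7.1}$$

Dividing (5.2) by $T_{k+1}$ gives $E_{k+1}/T_{k+1}\le\frac12E_k/T_k+Cb_k$. Hence
$$\mathcal E_k+b_k\mathcal M_k\le C\epsilon_k\mathcal M_k,\qquad\epsilon_k=2^{-k}+\sum_{l\le k}2^{l-k}b_l.\tag{7.2}$$
The $b_l$ are bounded, so Lemma 6.1 and the Cauchy–Schwarz inequality give
$$\sum_{l\ge k}\int_{|y'-z'|<r_k}\epsilon_l(y')^2dy'\le Cr_k^{n-1}.\tag{7.3}$$

We claim that $\theta_k\asymp\mathcal M_k$. The upper bound follows from (5.6). By (5.8), (7.2) and $\theta\ge0$, the lower bound holds wherever $\epsilon_k\le\epsilon_*$, for a small constant $\epsilon_*$.

For general $(z',k)$, choose $c_*>0$ and $J_0$ such that $\Phi_{r_l}(\cdot-y')$ is supported where $\Phi((\cdot-z')/r_k)\ge\Phi(0)/2$, whenever $|y'-z'|<c_*r_k$ and $l\ge k+J_0$. By (7.3), one such pair $(y',l)$ has $\epsilon_l(y')\le\epsilon_*$ and $l\le k+J$, where $J$ is a fixed constant. Positivity and (7.1) then give
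$$\theta_k(z')\ge c\,\theta_l(y')\ge c\,\mathcal M_l(y')\ge c\,\mathcal M_k(z'),$$
which proves the claim.

For $|y'-z'|\le r_k/(10L)$, the ratio $\theta_{k+1}(y')/\theta_k(z')$ is therefore bounded above and below. It equals $1+O(\epsilon_k(z'))$, by (7.2) and by (5.6) applied to a test function with integral zero. Its $\rho_{r_k}$-average in $y'$ is 1, so Taylor's formula gives
$$\log\theta_k\le\rho_{r_k}*\log\theta_{k+1}+C\epsilon_k^2.$$
Iterating, and using (5.7) and (7.3), we obtain $\log\theta_k\le\Psi_{k,N}*\log\theta_N+C$, uniformly in $N>k$. By Jensen's inequality,
$$\theta_k(z')^{1/2}\le Cr_k^{1-n}\int_{|y'-z'|<r_k}\theta_N^{1/2}\,dy'.$$

Let $h$ be the density of the absolutely continuous part of $\theta$. The functions $\theta_N^{1/2}$ are locally bounded in $L_2$ and tend to $h^{1/2}$ almost everywhere, hence locally in $L_1$. Thus
$$\theta_k(z')\le Cr_k^{1-n}\int_{|y'-z'|<r_k}h\,dy'.$$
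Letting $k\to\infty$ gives $\theta\le Ch\,dz'$. ∎

*Proof of Theorem 2.1 under (B).* If $0\le f,g\le i$, Lemma 7.1 and sesquilinearity give $0\le\Theta_n[f,g]\le i^2\,\Theta_n[1,1]$. So $\Theta_n[f,g]$ is absolutely continuous.

For arbitrary $f,g\ge0$, the truncations $f^i=\min\{f,i\}$ and $g^i=\min\{g,i\}$ converge in $H^{1-a}$. The nonnegative measures $\Theta_n[f,g]-\Theta_n[f^i,g^i]$ then tend to zero as distributions, hence locally in total variation. Thus $\Theta_n[f,g]$ is absolutely continuous, and so is each $\Theta_j[f,g]$, by Lemma 7.1.

General data are linear combinations of nonnegative data. Proposition 5.3 completes the proof. ∎

## 8. Separate traces, and a counterexample

*Proof of Theorem 2.2.* Take $z$ as in the proof of Proposition 5.3, and let $\mu=\mu(z)$. We may assume that $\nabla\varphi$ has a bounded Dini modulus $\omega$ on all of $\mathbb R^{n-1}$. For $\varphi_k$, the $L_2$-norm in (4.2) is at most $C|h|\,\omega(r_k(3+|h|))$. Hence $b_k'=b_k+|\mu_k-\mu|$ is summable.

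Lemma 4.2 and (5.2) give $|c_{k+1}-\lambda^{\mu_k}c_k|\le C(E_k+b_kM_k)$. So $\tilde c_k=r_k^{-\mu}c_k$ and $\tilde E_k=r_k^{-\operatorname{Re}\mu}E_k$ satisfy
$$|\tilde c_{k+1}-\tilde c_k|\le C\tilde E_k+Cb_k'|\tilde c_k|,\qquad\tilde E_{k+1}\le\tfrac12\tilde E_k+Cb_k'(|\tilde c_k|+\tilde E_k).$$
For large $C'$, the quantity $|\tilde c_k|+C'\tilde E_k$ grows by at most a factor $1+Cb_k'$ in each step, so it is bounded. It follows that $\sum\tilde E_k<\infty$ and that $\tilde c_k$ converges to some $c$.

Since $\operatorname{Re}\delta<\frac12$, the functions $d_k^{a-\operatorname{Re}\mu}$ are bounded in $L_2(D_k\cap B_1)$. By (3.2) and (4.4), $r_k^{-\mu}u_k/d_k^\mu-c$ tends to zero in $L_1(D_k\cap B_1)$. Thus $c$ is the trace of $u/d^\mu$. The same argument applies to $v$, and $\Gamma_k=\tilde c_k\overline{\tilde c_k^*}$ gives the product formula. ∎

Second-order operators with complex coefficients are known to have solutions with unbounded gradient at convex corners; see [KMR01]. We write down a sufficiently singular solution and transfer it to all orders.

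*Proof of Theorem 2.3.* Let $\Sigma=\{x_1>0,\ x_2>0\}$, $N=e^{2\pi}$ and $\alpha=2/(1+2i)$, so that $\operatorname{Re}\alpha=\frac25$. The operator $P_2$ with symbol
$$p_2=(\xi_1+i\xi_2)(N\xi_1-i\xi_2)$$
is strongly elliptic. The function
$$U=(x_1+ix_2)^\alpha-(x_1-iNx_2)^\alpha$$
solves $P_2U=0$ in $\Sigma$. It vanishes on $\partial\Sigma$, because $\alpha(i\pi-\log N)=2\pi i$. Its extension by zero is in $H^1_{\rm loc}$, and $\partial_2U(s,0)=i\alpha(1+N)s^{\alpha-1}$.

Let $w\geq0$ be a nonzero smooth function supported in a compact arc of $S^1\cap\Sigma$, and put
$$l(\xi)=\int_{S^1}(i\xi\cdot\omega)^{1/2}w(\omega)\,d\omega.$$
This symbol is smooth for $\xi\ne0$, being a convolution on the circle, and has positive real part. It extends holomorphically, with positive real part, to the tube where $\operatorname{Im}\xi\cdot\omega<0$ on $\operatorname{supp}w$.

By the Paley–Wiener theorem, the boundary value of $l^{2(1-a)}$ is the Fourier transform of a homogeneous distribution $k$ supported in a closed subcone of $\Sigma\cup\{0\}$. Likewise, the kernel of $\Lambda=\operatorname{OP}(l^{2(a-1)})$ is supported in $\overline\Sigma$. Define
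$$P=\Lambda^*P_2\Lambda.$$
Its symbol $|l|^{4(a-1)}p_2$ is even, strongly elliptic, and homogeneous of degree $2a$.

Let $\zeta$ be a cutoff equal to 1 near 0. Then $u_1=k*(\zeta U)$ is in $H^a_{\rm loc}$, is supported in $\overline\Sigma$, and is $O(|x|^{a-3})$ at infinity. It satisfies $Pu_1=\Lambda^*P_2(\zeta U)$. Here $P_2(\zeta U)=h+h'$, where $h\in L_2$ has compact support and $h'$ is supported in $\partial\Sigma$.

The support of $\Lambda^*h'$ lies in $\partial\Sigma-\overline\Sigma$, which misses $\Sigma$. Hence $Pu_1$ agrees in $\Sigma$ with $\Lambda^*h\in H^{1-a}_{\rm loc}$. Let $\Omega$ be a bounded convex domain, smooth except at 0, that agrees with $\Sigma$ near $\operatorname{supp}\zeta$. Since $[P,\zeta]$ has order $2a-1$, the function $u=\zeta u_1$ satisfies $r^+Pu\in\overline H^{1-a}(\Omega)$. As the symbol is even, $v=\bar u$ satisfies the corresponding condition for $P^*$.

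Near 0 we have $u=k*U$. At $z=(s,0)$, with $s>0$ small, $r^{-1}U(z+r\,\cdot)$ tends to $i\alpha(1+N)s^{\alpha-1}(x_2)_+$ in $H^1_{\rm loc}$. On functions of $x_2$, convolution with $k$ is a nonzero multiple of $\partial_2^{1-a}$. By the support property of $k$, it follows that
$$r^{-a}u(z+r\,\cdot)\to C\,s^{\alpha-1}(x_2)_+^a\quad\text{in }H^a_{\rm loc},\qquad C\ne0.$$
Using (3.2), we obtain
$$|\gamma_0(u\bar v/d^{2a})(s,0)|=|C|^2s^{-6/5},$$
which is not integrable at 0.

Finally, a linear change of variables maps $\Sigma$ onto a sector with opening as close to $\pi$ as desired. It preserves strong ellipticity and the nonintegrability, and makes $\Omega$ an $\eta$-Lipschitz domain. ∎
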